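# Penrose Ground States of the Decagonal AlCoCu Tile Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The tile Hamiltonian of Al-Lehyani and Widom describes decagonal Al-Co-Cu by Hexagon-Boat-Star (HBS) tiles whose edges carry Co/Cu arrows. Its 72° interactions impose only part of Penrose's matching rules. We prove that the full rules are enforced in two regimes. In the first, the *ab-initio* angle energies are kept, two arbitrarily weak couplings inside the tiles are added, and the star energy lies in an explicit window. In the second, two-arrow interactions at vertices suffice, for an open set of couplings. In both regimes the Penrose tiling is the unique ground state at the ideal composition and is a line compound. We also obtain exact ground-state energies for all approximants of small phason strain. The fitted star energy lies above the window, so these results give a criterion for energetic quasiperiodicity and do not show that the real alloy meets it.

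## I. Introduction

A quasicrystal can be pictured as a packing of a few kinds of tiles, each decorated with atoms. There are two accounts of its long-range order. Matching rules may select one quasiperiodic packing, as Penrose's arrows do [1,2]. The energy then grows linearly with phason strain [3,4]. Alternatively, many packings may have nearly equal energy, and entropy produces the order [5].

It remains unsettled whether chemistry can supply the arrows. For Al-Co-Cu, Burkov [6] attributed them to Co/Cu ordering, and Cockayne and Widom [7] placed an oriented CoCu pair on the edges of an HBS tiling. Al-Lehyani and Widom [8] fitted a tile Hamiltonian for these arrows to *ab-initio* energies. They found a strong preference for arrows to leave 72° corners, which is one part of Penrose's rules.

Widom, Al-Lehyani and Mihalkovič [9] simulated a simplified version of this Hamiltonian and concluded that it does not force quasiperiodicity. Lim, Mihalkovič and Henley [10] did see Penrose order in simulations of a model Al-Co alloy with smaller tiles. They traced it to Al atoms inside the tiles and pointed out that a proof of optimality was lacking.

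Here we strengthen the partial rule of Ref. [8] to the full Penrose rule, with proofs and explicit conditions on the couplings. The arrows are free chemical variables throughout, and all HBS tilings compete. No term compares an arrow with a marking on the neighboring tile.

Section II defines the model and states the properties to be proved. Section III reduces the energy to a sum over edges, and section IV relates mismatches to phason strain. Section V treats the *ab-initio* couplings, and section VI treats interactions confined to vertices. Section VII shows that the latter result survives perturbation. Section VIII discusses the implications for Al-Co-Cu.

## II. Decagonal Al-Co-Cu Model

We consider edge-to-edge HBS tilings of unit edge length. A tile corner measures 72° (a *tip*), 144°, or 216° (a *notch*). Going around a boat we meet its middle tip, a notch, a side tip, a shoulder, the keel, the other shoulder, the other side tip and the other notch. The shoulders and the keel measure 144°.

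Tile sides are of three kinds. An $r$ side joins a tip to a notch, a $p$ side joins a tip to a 144° corner, and an $f$ side joins two 144° corners.

**Table I.** Corners, sides and rhombi of the tiles.

| Tile | 72° | 144° | 216° | $r$ | $p$ | $f$ | Fat | Thin |
|---|---|---|---|---|---|---|---|---|
| H | 2 | 4 | 0 | 0 | 4 | 2 | 1 | 2 |
| B | 3 | 3 | 2 | 4 | 2 | 2 | 3 | 1 |
| S | 5 | 0 | 5 | 10 | 0 | 0 | 5 | 0 |

The numbers of atoms are linear in the rhombus counts

$$N_F=N_H+3N_B+5N_S,\qquad N_T=2N_H+N_B .$$

The ideal composition is $N_F=\tau N_T$, where $\tau=(1+\sqrt5)/2$.

The *Penrose marking* of a tile directs each $r$ and $p$ side away from its tip and each $f$ side of a boat toward the keel. The two $f$ sides of a hexagon are marked parallel, in either direction. We write $M$ for the number of edges on which the two adjacent markings disagree. Tilings that can be marked with $M=0$ are the Penrose tilings [2]. The marking is only a bookkeeping device and need not agree with the chemical arrows.

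Each edge carries one chemical arrow. An angle is of type i, m or o according as two, one or none of its arrows point into the vertex. Two adjacent 72° corners form a *hidden* 144° angle. The Hamiltonian is

$$
\mathcal H=\sum_\alpha N_\alpha E_t^\alpha+\sum_{\beta=i,m,o}\left(n_{72}^\beta E_{72}^\beta+n_{144}^\beta E_{144}^\beta+n_h^\beta E_h^\beta\right)+\Delta_H\chi+\Delta_B\kappa . \tag{1}
$$

Here $n_{72}$ and $n_{144}$ count tile corners, and $n_h$ counts hidden angles. Also, $\chi$ counts hexagons whose two $f$ arrows are antiparallel, and $\kappa$ counts boat $f$ arrows that point away from the keel. The star energy is $E_s=E_t^H+E_t^S-2E_t^B$.

Reference [8] has $\Delta_H=\Delta_B=0$. It omits hidden angles in its worked single-boat example, but in the fit it lets the number of 144° angles depend on the arrangement of the tiles. Setting $E_h^\beta=\eta E_{144}^\beta$ with $0\le\eta\le1$ covers both readings. The two $\Delta$ terms are allowed by symmetry, and analogous couplings were identified in Ref. [10].

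Let $\mathbf e_j$, with $j$ taken mod 5, be the unit vector at angle $72^\circ j$. Let $\hat{\mathbf e}_j$ be its rotation by 90°, and put $\mathbf e_j^\perp=\mathbf e_{2j}$. Following edges assigns to each vertex integer coordinates $x_j$, with $\mathbf r=\sum x_j\mathbf e_j$ and $\mathbf r^\perp=\sum x_j\mathbf e_j^\perp$. The phason strain of a periodic approximant is the matrix $\mathsf E$ that maps each period $\mathbf r$ to $\mathbf r^\perp$. Define

$$
\Phi(\mathsf E)=\frac{4\sqrt5}{25}\sum_{k=0}^4\left|\mathbf e_k^\perp\cdot\mathsf E\,\hat{\mathbf e}_k\right| . \tag{2}
$$

For approximants, all counts are per cell of area $A$. For translation-invariant ensembles, which include mixtures of phases, they are mean densities. We will exhibit couplings for which the following hold, with a constant $J>0$ and a reference energy $\mathcal H_0$ that is linear in $N_F$ and $N_T$.

**(A) Unique ground state.** At the ideal composition the minimum energy over all translation-invariant ensembles is $\mathcal H_0$. Only Penrose tilings attain it.

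**(B) Line compound.** Every approximant satisfies

$$\mathcal H-\mathcal H_0\ \ge\ JA\,\Phi(\mathsf E)\ \ge\ \tfrac14J\,|N_F-\tau N_T| .$$

The quasicrystal is therefore stable against all approximants over an interval of chemical potential.

**(C) Exact phason energy.** In every approximant cell with operator norm $\|\mathsf E\|<0.045$, the minimum of $\mathcal H$ over tilings and arrows is exactly $\mathcal H_0+JA\,\Phi(\mathsf E)$.

## III. Edge Energies

We first study an additive Hamiltonian $\mathcal H_{\rm add}$. It assigns energy $\epsilon_\alpha$ to each tile and $-w$ to each hidden angle. Each arrowhead is flanked by two corners. It costs $a$ for each of these that measures 72°, and $b$ for each that measures 144°. Assume $a>b/2>0$ and $a\ne b$, and put

$$u=\min(a,b),\qquad d=b-u .$$

Two notches cannot share a vertex, so two sides can be joined in just eight ways (table II). Let $m_i$ be the number of edges of type $i$. Types 6–8 have a tip at each end and are the zigzags of Ref. [9].

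**Table II.** Edge types. Each end is labeled by its two flanking corners, followed by the cost of an arrowhead there.

| Type | Sides | One end | Other end | Excess |
|---|---|---|---|---|
| 1 | $r,p$ | (144, 216): $b$ | (72, 72): $2a$ | 0 |
| 2 | $r,f$ | (144, 216): $b$ | (72, 144): $a+b$ | 0 |
| 3 | $p,p$ | (144, 144): $2b$ | (72, 72): $2a$ | 0 |
| 4 | $p,f$ | (144, 144): $2b$ | (72, 144): $a+b$ | $d$ |
| 5 | $f,f$ | (144, 144): $2b$ | same | $2d$ |
| 6 | $p,p$ | (72, 144): $a+b$ | same | $\lvert a-b\rvert$ |
| 7 | $r,p$ | (72, 216): $a$ | (72, 144): $a+b$ | $a-b$ |
| 8 | $r,r$ | (72, 216): $a$ | same | $a-2d$ |

The *excess* is the cheaper of the two costs, less $d$ for each $r$ side and $u$ for each $p$ or $f$ side. The subtracted amounts depend only on the tile counts.

An edge of types 1–4 is *reversed* if its arrowhead is at the costlier end. Let $\rho$ count reversed edges. Each reversal costs at least

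$$g=\min(2a-b,\ |a-b|).$$

The total numbers of sides are

$$
\begin{aligned}
n_r&=m_1+m_2+m_7+2m_8,\\
n_p&=m_1+2m_3+m_4+2m_6+m_7,\\
n_f&=m_2+m_4+2m_5 .
\end{aligned}
$$

Each (72, 72) end is the middle of one hidden angle. Hence the total number of hidden angles is

$$
m_1+m_3=\tfrac12(n_r+n_p-n_f)+m_5-m_6-m_7-m_8 . \tag{3}
$$

The possible vertices are (144, 216), (72, 144, 144), (72, 72, 216), (72, 72, 72, 144) and five tips. Let $v_4$ count the four-edge vertices. A (72, 144, 144) vertex has one (144, 144) end and two (72, 144) ends. A four-edge vertex has two (72, 144) ends. No other vertex has an end of either kind. Therefore

$$2v_4=(m_2+m_4+2m_6+m_7)-2(m_3+m_4+2m_5).$$

Combining this with the side counts gives

$$
\delta\equiv5N_S+N_B-2N_H=\tfrac12(n_r-n_p)=v_4+2m_5-2m_6-\tfrac12m_7+m_8 . \tag{4}
$$

Equation (4) expresses the balance between stars and zigzags that was anticipated in Ref. [9].

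The exchange BB → HS preserves $N_F$ and $N_T$ and raises $\delta$ by one. Any linear function of the tile counts can therefore be written $\mathcal H_0+\sigma\delta$, where $\sigma$ is its change under this exchange. Apply this to the sum of the tile energies, the subtracted side energies, and $-w$ times the first term on the right of Eq. (3). Table I gives

$$
\sigma=\epsilon_H+\epsilon_S-2\epsilon_B+2d-2u-2w . \tag{5}
$$

Eliminating $\delta$ by Eq. (4), we obtain

$$
\mathcal H_{\rm add}\ \ge\ \mathcal H_0+\sigma v_4+\sum_{i=4}^8c_im_i+g\rho , \tag{6}
$$

where

$$
\begin{gathered}
c_4=d,\qquad c_5=2d-w+2\sigma,\qquad c_6=|a-b|+w-2\sigma,\\
c_7=a-b+w-\tfrac12\sigma,\qquad c_8=a-2d+w+\sigma .
\end{gathered} \tag{7}
$$

Equality holds in (6) when $\rho=m_7=0$.

## IV. Phason Strain

We need the least number of mismatches at a given strain, and tilings that attain it at no other cost in energy. For rhombi with built-in Penrose arrows, Tang and Jarić [4] calculated the linear zero-temperature strain energy. We claim no novelty for the mismatch count, but prove it in the form we use. The argument rests on the alternation of rhombi along ribbons, as in Socolar's work [11].

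Call $\sum x_j$ the *level* of a vertex. The edges at an HBS vertex all leave along directions $+\mathbf e_j$, or all along directions $-\mathbf e_j$. The vertices thus occupy two levels, which we number 2 and 3, and periods have level zero.

Divide each marked tile into its Penrose rhombi. The interior vertex is at level 4 (a *high* tile) or level 1 (a *low* tile). The two boundary edges of a fat rhombus are marked away from their common vertex, and those of a thin rhombus toward it.

For a boundary edge parallel to $\mathbf e_k$, set $\theta=1$ if it is marked along $+\mathbf e_k$, and $\theta=0$ otherwise. Then $\theta=1$ precisely for fat rhombi in high tiles and thin rhombi in low tiles.

Follow a ribbon of rhombi that share edges parallel to $\mathbf e_k$. Its upward steps are $\mathbf e_{k+1}$ (fat) and $\mathbf e_{k+2}$ (thin). Its downward steps are $-\mathbf e_{k-1}$ (fat) and $-\mathbf e_{k-2}$ (thin). It crosses a high tile by going up and then down, and a low tile by going down and then up. In both cases $x_{k+1}+x_{k-1}$ changes by $\theta_{\rm in}-\theta_{\rm out}$. Thus

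$$q=x_{k+1}+x_{k-1}+\theta$$

is conserved across tiles and jumps by $\pm1$ at mismatches. Let $n_{ij}$ count the rhombi with edges $\mathbf e_i,\mathbf e_j$. Summing over the ribbons of a cell gives

$$
M\ \ge\ \sum_k|n_{k,k+1}-n_{k,k-1}| . \tag{8}
$$

A period $\mathbf r$ has coordinates $x_j=\mathbf g_j\cdot\mathbf r$, where $\mathbf g_j=\frac25(\mathbf e_j+\mathsf E^{T}\mathbf e_j^\perp)$. Projecting the cell onto the $(x_i,x_j)$ plane gives $n_{ij}=A\det(\mathbf g_i,\mathbf g_j)$ for $j=i+1,i+2$. Now

$$\mathbf e_{k+1}+\mathbf e_{k-1}=\tau^{-1}\mathbf e_k,\qquad \mathbf e^\perp_{k+1}+\mathbf e^\perp_{k-1}=-\tau\,\mathbf e^\perp_k .$$

It follows that

$$
n_{k,k+1}-n_{k,k-1}=A\det(\mathbf g_k,\mathbf g_{k+1}+\mathbf g_{k-1})=-\frac{4\sqrt5}{25}A\;\mathbf e_k^\perp\cdot\mathsf E\hat{\mathbf e}_k ,
$$

so $M\ge A\Phi(\mathsf E)$.

The same determinants give

$$
N_F=\tfrac45A(\sin72^\circ+\sin36^\circ\det\mathsf E),\qquad N_T=\tfrac45A(\sin36^\circ-\sin72^\circ\det\mathsf E).
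$$

Hence $|\det\mathsf E|\le\tau$ and $|N_F-\tau N_T|\le1.71A|\det\mathsf E|$. Also

$$\sum_k(\mathbf e_k^\perp\cdot\mathsf E\hat{\mathbf e}_k)^2=\tfrac54\,{\rm tr}\,\mathsf E^T\mathsf E\ \ge\ \tfrac52|\det\mathsf E| .$$

Therefore $\Phi\ge0.56|\det\mathsf E|^{1/2}\ge0.44|\det\mathsf E|$, and

$$
M\ \ge\ A\Phi(\mathsf E)\ \ge\ \tfrac14|N_F-\tau N_T| . \tag{9}
$$

**Attaining the mismatch bound.** Suppose $\|\mathsf E\|<\sin18^\circ$, so that the ten determinants above are positive. Take grid functions $y_j(\mathbf z)=\mathbf g_j\cdot\mathbf z+\gamma_j$, with generic offsets satisfying $\sum\gamma_j=0$. The multigrid construction [2,12] gives a rhombus tiling with vertices $x_j=\lceil y_j\rceil$ and the required periods.

Since $\sum y_j=0$, only levels 1–4 occur. Each rhombus has exactly one vertex at level 1 or 4, where its angle is 72° if it is fat and 144° if it is thin. The rhombi around these vertices form marked H, B and S tiles.

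On a grid line $y_k={\rm integer}$, put $Y=y_{k+1}+y_{k-1}$ and

$$\varepsilon=x_{k+1}+x_{k-1}-\lceil Y\rceil,\qquad \varepsilon'=x_{k+2}+x_{k-2}-\lceil-y_k-Y\rceil .$$

Both numbers are 0 or 1. Evaluate them just before the first crossing inside a tile. There $Y$ is not an integer, because no three grid lines meet. The lower end of the ribbon edge has level $1+\varepsilon+\varepsilon'=2$.

A fat upward step needs $\varepsilon=0$, and a thin downward step needs $\varepsilon'=1$. These are the two cases with $\theta=1$. The other two steps need $\varepsilon=1$ and have $\theta=0$. Consequently $q=\lceil Y\rceil+1$ on entering every tile.

Since $Y$ is linear along the grid line, all jumps of $q$ in direction $k$ have the same sign. Thus (8) is an equality and $M=A\Phi(\mathsf E)$.

**Inflation.** Take any marked HBS tiling, with $M'$ mismatches, and enlarge it by $\tau^2$. Lay a hexagon along each edge, with its long diagonal on that edge. Each large tile is then filled as in the usual twofold Penrose inflation (compare Ref. [10]):

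1. At a large tip, two hexagons share a side and leave a 72° gap at the far end of that side. Put the middle tip of a boat in this gap. Its side tips land on the two neighboring large vertices.
2. Do this at all tips of a large B or S. In a large H, do it only at the tip from which the marked $f$ sides point away.
3. A side tip landing in a large 144° corner shares its $p$ side with the next hexagon. Two side tips landing in a large notch share their $p$ sides.
4. The remaining hole has ten unit edges and angles alternately 72° and 216°. Fill it with a star.

The inflated tiling has edges of types 1–3 only, and $v_4=0$. Every keel lies in a notch. Each $f$ side of a hexagon has one end in a notch, and the direction toward that end is the marked direction of the large tile on that flank.

Call a hexagon *skew* if both its $f$ sides are of type 2 and their notches are at diagonally opposite corners. The inflated tiling has exactly $M'$ skew hexagons. If $M'=0$, it is a Penrose tiling.

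Now take a cell with $\|\mathsf E\|<0.045$ and shrink it by $\tau^2$. Multiplication by $\tau^{-1}$ replaces $\mathbf e_j$ by $\mathbf e_{j+1}+\mathbf e_{j-1}$. It preserves level zero and multiplies $\mathbf r^\perp$ by $-\tau$. The smaller cell therefore has area $\tau^{-4}A$ and strain $\tau^4\mathsf E$, whose norm is below $\sin18^\circ$. Tile it by the multigrid construction and inflate. This fills the original cell, with $M'=A\Phi(\mathsf E)$.

**Reduction of (A)–(C).** It now suffices to prove two relations:

$$
\mathcal H\ge\mathcal H_0+JM\quad\text{for every arrowed tiling, marked by some local rule;} \tag{10}
$$

$$
\mathcal H=\mathcal H_0+J'M'\quad\text{for every inflated tiling with no reversed edges.} \tag{11}
$$

By (11), Penrose tilings have energy $\mathcal H_0$. By (10), any other ground state has zero density of mismatches. A translation-invariant ensemble with this property almost surely has no mismatch at all. This proves (A). Property (B) follows from (9) and (10). If $J'=J$, the inflated multigrid tilings attain the bound in (B), which proves (C).

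## V. *Ab-initio* Couplings

Table VI of Ref. [8] gives, in eV and in the order (o, m, i),

$$E_{72}=(0,\ 0.23,\ 0.55),\qquad E_{144}=(-0.034,\ -0.003,\ 0.037).$$

We keep these values and take $E_h=\eta E_{144}$. Define

$$
E_*=(0.089+0.085\,\eta)\ {\rm eV}. \tag{12}
$$

**First result.** *Suppose that $E_*-0.095\ {\rm eV}\le E_s<E_*$ and that $\Delta_H,\Delta_B>0$. Then (A) and (B) hold, with*

$$J=\min\{\Delta_H,\ \Delta_B,\ 2(E_*-E_s)\}.$$

*If this minimum equals $\Delta_H$, then (C) holds too.*

To prove this, take $a=0.23$, $b=0.040$ and $w=0.034\eta$. For an angle with $n$ inward arrows,

$$
E_{72}\ge an,\qquad E_{144}\ge-0.043+bn,\qquad E_h\ge-w . \tag{13}
$$

The first bound is exact for types o and m, the second for m and i, and the third for o. Absorb the constant $-0.043$ into the tile energies. Then

$$\mathcal H\ge\mathcal H_{\rm add}+\Delta_H\chi+\Delta_B\kappa .$$

Here $d=0$ and $g=0.19$, and Eq. (5) gives $\sigma=E_s+0.006-0.068\eta$. From Eq. (7),

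$$c_4=0,\qquad c_6=2(E_*-E_s),\qquad c_5=0.19-c_6 .$$

In the stated window, $c_6>0$ and $c_5=2\sigma-w\ge0$. Hence $\sigma\ge0$, and $c_7$, $c_8$ and $g$ are all at least $c_6$. Equation (6) becomes

$$
\mathcal H\ \ge\ \mathcal H_0+c_6(m_6+m_7+m_8+\rho)+\Delta_H\chi+\Delta_B\kappa . \tag{14}
$$

Mark each hexagon to agree with at least one of its chemical $f$ arrows. At a mismatch, the chemical arrow disagrees with one of the two markings. If that marking belongs to an $f$ side, the edge is counted by $\chi$ or $\kappa$. Otherwise the arrow points into a tip. Since $a>b$, the edge is then reversed or of type 6–8. Therefore

$$M\le\chi+\kappa+m_6+m_7+m_8+\rho ,$$

and (10) follows.

In an inflated tiling without reversed edges, no arrow points into a tip and every 144° corner receives an arrowhead. All three bounds in (13) are then exact. Also $\kappa=0$ and $\chi=M'$. This gives (11) with $J'=\Delta_H$ and completes the proof.

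The upper limit $E_*$ is sharp as $\Delta_H\to0$. The herringbone tiling of hexagons has one type 6 edge and two type 4 edges per tile. Without reversed edges it makes (13) exact, so $\mathcal H-\mathcal H_0\le c_6+\Delta_H$ per tile. It has $N_F<\tau N_T$.

The inflation of the single-boat approximant has $N_F/N_T=18/11>\tau$, and by (11) its excess energy is proportional to $\Delta_H$. A mixture of these two crystals has the ideal composition. When $E_s>E_*$, so that $c_6<0$, this mixture lies below the Penrose tiling for small enough $\Delta_H$. The threshold is the analogue, with the 144° terms included, of the crossover seen in the simulations of Ref. [9].

## VI. Vertex Couplings

The $\Delta$ terms tell the arrows about the shapes of the tiles. We now show that they can be dispensed with. Set $\Delta_H=\Delta_B=0$, and take

$$
E_{72}=(0,\ a+\tfrac12J,\ 2a),\qquad E_{144}=(0,\ b,\ 2b),\qquad E_h=(-w,-w,-w), \tag{15}
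$$

with $b/2<a<b$. The order o, m, i is the same as before, but the 144° interaction is now the stronger. Put

$$\sigma=E_s-2J+2b-4a-2w .$$

**Second result.** *If $J>0$ and each of $\sigma,c_4,\dots,c_8,g$ is at least $5J$, then (A), (B) and (C) hold.*

These conditions can be met. In arbitrary units, take

$$a=20,\qquad b=w=30,\qquad J=1,\qquad E_s=92 .$$

Then $\sigma=g=10$ and $(c_4,\dots,c_8)=(10,10,20,15,40)$.

The mechanism is as follows. Because $a<b$, edges of type 3 point into their (72, 72) ends, while edges of type 1 point out of them. The arrows around a five-edge vertex thus record which edges lead to notches. A skew hexagon then shows up as two mixed 72° angles.

For the proof, add $J$ to the boat energy in $\mathcal H_{\rm add}$. This gives the stated $\sigma$, and

$$
\mathcal H=\mathcal H_{\rm add}+J\left(\tfrac12n_{72}^m-N_B\right). \tag{16}
$$

Write $m=m_4+\dots+m_8$ and $D=v_4+m+\rho$. By (6), $\mathcal H_{\rm add}\ge\mathcal H_0+5JD$.

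Let $X$ count skew hexagons. Let $K$ count boat $f$ sides of type 2 whose notch is at the shoulder. Mark each hexagon that has an $f$ side of type 2 so that one such side points toward its notch. Edges of types 1 and 3 never mismatch. An edge of type 2 mismatches only if its $f$ side is marked away from the notch. Hence

$$
M\le X+K+m . \tag{17}
$$

A side counted by $K$ has a (72, 144) end at the keel. If the keel vertex has four edges, it accounts for at most two such sides. Otherwise it has three edges. The other $f$ side of the boat then has a (144, 144) end, so it is of type 4 or 5. Thus

$$
K\le2v_4+m_4+2m_5 . \tag{18}
$$

Next consider the $2N_B$ side tips of boats and the $2X$ tips of skew hexagons. At each of these tips, one edge leads to a notch and the other is a $p$ side. Suppose both edges are unreversed and of types 1–3. The first then points away from the tip.

If the second edge is of type 3, it points into the tip, and the angle is mixed. If it is of type 1, it too ends in a notch. That cannot happen in a skew hexagon, and in a boat it produces a side counted by $K$. Since an edge adjoins at most two tips,

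$$
n_{72}^m\ \ge\ 2N_B+2X-K-2(m+\rho). \tag{19}
$$

Equations (17)–(19) give

$$\tfrac12n_{72}^m-N_B\ \ge\ M-\tfrac32K-2m-\rho\ \ge\ M-5D .$$

Substitution in (16) proves (10).

An inflated tiling without reversed edges has $D=0$. Its mixed angles are exactly the side tips of boats and the tips of skew hexagons. Hence (11) holds with $J'=J$, and the proof is complete.

## VII. Other Effects

The equalities among the couplings in Eq. (15) are not needed for (A) and (B). Suppose the conditions of section VI hold strictly. Then

$$\mathcal H-\mathcal H_0\ge JM+cD$$

for some $c>0$. Perturb the tile energies, and add any energy that depends on the edges and arrows at a single vertex. Let all these changes be bounded by $\lambda$. They include arbitrary changes of the angle energies, and three-arrow terms of the kind reported for hidden angles in Ref. [8].

Call a tile *regular* if all its edges are unreversed and of types 1–3, it is not skew, and it has no side counted by $K$. All but $O(D+M)$ tiles are regular. A vertex surrounded by regular tiles is in one of five states, up to rotation:

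- two edges, both pointing inward;
- three edges, all pointing outward;
- five edges, with exactly 0, 2 or 4 consecutive edges pointing outward.

To check the last case, note that each outward edge has one $r$ side and one $p$ side. The only mixed tips are side tips of boats, whose outward side is of kind $r$. Inside a run of outward edges, tips with two $p$ sides therefore alternate with tips with two $r$ sides, beginning and ending with the former. Every run has even length, and five outward edges are impossible. Two separate runs would need at least six edges.

The numbers of vertices in these five states are fixed, up to $O(D+M)$, by five counts. The first three are the numbers of 216°, 144° and 72° corners. They determine the numbers of two-, three- and five-edge vertices.

The other two counts are $n_{72}^m=2N_B+O(D+M)$ and $n_{72}^i=N_H+O(D+M)$. The three five-edge states contribute $(0,2,2)$ mixed angles and $(5,2,0)$ inward angles, respectively, so these counts separate them. Finally, $\delta=O(D)$ by Eq. (4).

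The perturbation is thus a linear function of $N_F$ and $N_T$ plus a remainder $O(\lambda(D+M))$. The remainder vanishes on Penrose tilings. For small $\lambda$, properties (A) and (B) hold with a new $\mathcal H_0$ and a smaller $J$. Hence the Penrose tiling is forced on an open set of couplings in Eq. (1) with $\Delta_H=\Delta_B=0$.

## VIII. Discussion

Free chemical arrows can enforce the entire Penrose matching rule, and the resulting energies can be computed without simulation. As an example, the $23.08\ \text{Å}\times19.63\ \text{Å}$ cell of Ref. [8] has $\mathsf E={\rm diag}(\tau^{-2},-\tau^{-3})$ and $A\Phi=4$. Enlarging the cell by $\tau^n$ leaves $A\Phi$ unchanged. Whenever (C) holds and $n\ge3$, the ground state of the enlarged cell lies exactly $4J$ above $\mathcal H_0$.

A coupling that distinguishes skew hexagons is essential. If $\Delta_H=0$ in section V, or $J=0$ in section VI, Eq. (11) shows that strained approximants cost nothing. This agrees with the absence of forcing found in Ref. [9].

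Neither regime has been shown to describe real Al-Co-Cu. The couplings of section VI are far from the fitted ones, and they need hidden angles to differ from 144° corners. Section V comes closer. Its window is $0.079\le E_s<0.174$ eV if hidden angles are counted, and $-0.006\le E_s<0.089$ eV if they are not. The fitted value is 0.24 eV. In the first case the gap is 0.066 eV, less than the largest residual of the fit, which is about 0.1 eV.

Reference [8] also found that the internal Al atom of a hexagon with parallel arrows prefers one of its two sites by about 0.03 eV. If this energy is additive in the two arrows, it suggests $\Delta_H\approx0.015$ eV, which has the required sign. That is only an estimate, and $\Delta_B$ has not been fitted. A relaxed calculation of $E_s$, $\Delta_H$ and $\Delta_B$, for this alloy or a related one, would test the criterion directly.

All our results concern a single layer at zero temperature. We have not determined the ground state for $E_s>E_*$ with the internal couplings present. Nor have we determined whether $\Delta_H$ alone can force quasiperiodicity.
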